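\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Gr{\mathcal{G}}
\newcommand\PP{\mathcal{P}}
\newcommand\Su{\mathcal{S}}
\newcommand\NN{\mathcal{N}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\SL{\operatorname{SL}_2}
\newcommand\sm[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand\theta{\vartheta}
\renewcommand\phi{\varphi}

\newtheorem{proposition}{Proposition}[section]
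\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{Indivisibility of Relative Class Numbers of CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Class numbers prime to $\ell$}

In 1974 P.~Hartung \cite{hartung} deduced from Kronecker's class number relation that for every odd prime $\ell$ there are infinitely many imaginary quadratic fields with class number prime to $\ell$. The heuristics of Cohen and Lenstra predict that a positive proportion of these fields have this property. In 1999 W.~Kohnen and K.~Ono \cite{ko} found $\gg\sqrt X/\log X$ such fields with discriminant up to $X$. Their proof uses that class numbers are the Fourier coefficients of a modular form of weight $3/2$. They select the coefficients whose index is divisible by a prime $p$, and apply Sturm's theorem \cite{sturm}. This produces one field for each suitable $p$, with discriminant $O(p^2)$, and so it leads to the exponent $1/2$.

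The same question can be asked over a totally real field $F$ of degree $d\geq 2$. For a totally imaginary quadratic extension (a \emph{CM extension}) $K$ of $F$, let $\Delta_K$ be the norm of the relative discriminant and let $h^-(K)=h(K)/h(F)$. Put
\[
\NN(X)=\#\{K \mid \Delta_K\leq X,\ \ell\nmid h^-(K)\}.
\]
H.~Naito \cite{naito} proved that $\NN(X)\to\infty$ for all $\ell$ outside an explicit finite set. For $\ell=3$, K.~Horie and I.~Kimura \cite{hk} obtained a positive proportion from the density of cubic extensions. For $F$ Galois over $\Q$ and $\ell$ sufficiently large, Y.~Takai \cite{takai} gave a lower bound of order $X^{1/(2d)}/\log X$, by restricting a Hilbert modular form of weight $3/2$ to the diagonal. The $\ell$-adic valuations of $h^-(K)$ are also the subject of a recent paper of T.~Ho\`ang \cite{hoang}.

The square root appears for other forms of half-integral weight as well. Over $\Q$, Bruinier \cite{bruinier} studied the non-vanishing modulo $\ell$ of their coefficients, and Bella\"{\i}che, Green and Soundararajan \cite{bgs} proved the general lower bound $\sqrt X/\log\log X$. Recently L.~Wang \cite{wang} reached the exponent $3/4$ for the partition function modulo $2$.

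\subsection*{This paper}

We consider the following two questions, for an arbitrary totally real field $F\neq\Q$:
\begin{enumerate}
\item Does a Hilbert modular form of half-integral weight have, among its first $X$ coefficients, more than $X^{1/2+\delta}$ that are non-zero modulo $\ell$?
\item Does $\NN(X)$ exceed $X^{1/2+\delta}$ for arbitrarily large $X$?
\end{enumerate}
We answer both in the affirmative, with any $\delta<1/4$. More precisely:
\begin{itemize}
\item Let $\ell$ be odd and prime to the level and to the discriminant of $F$. A form of half-integral weight has at least $X^{3/4-\epsilon}$ non-zero coefficients modulo $\ell$ for \emph{all} large $X$, unless it is supported modulo $\ell$ on finitely many square classes, like a unary theta function (Theorem~\ref{main}).
\item Let $\ell\geq5$ divide neither the discriminant of $F$ nor the numerator of $\zeta_F(-1)$. Then for all large $X$ there is a $Y\in[X^{1/3},X]$ with $\NN(Y)\geq Y^{3/4-\epsilon}$ (Theorem~\ref{class}).
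\end{itemize}

In Section 1 we collect what we need about Hilbert modular forms modulo $\ell$, including a version of Sturm's theorem. In Section 2 we select the coefficients whose index is divisible by a product of primes, and expand the resulting form at another cusp.

In Section 3 we arrange the terms of a form in a matrix, according to the classes of their exponents modulo two ideals. The entries that start early define a bipartite graph. We show that a large matching in this graph can be carried to other cusps, at a cost that depends on the number of edges.

In Section 4 we use this to answer the first question. If there were few non-zero coefficients, all these graphs would have few edges. We could then enlarge the two ideals one prime at a time, keeping a matching of nearly maximal size, until the matchings contain more coefficients than there are. In Section 5 we apply the result to the generating function of the relative class numbers.

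\section{Hilbert modular forms modulo $\lambda$}

Let $F$ be a totally real field of degree $d\geq2$, with ring of integers $\OO$, different $\fd$ and discriminant $d_F$. We write $\nu_1,\dots,\nu_d$ for the conjugates of $\nu\in F$, and $q^\nu=e^{2\pi i(\nu_1z_1+\dots+\nu_dz_d)}$ for $z$ in the product of $d$ upper half planes. Let $\ell$ be an odd prime and let $\lambda$ be a place of $\overline\Q\subset\C$ above $\ell$.

We fix a positive multiple $N$ of $4d_F$, and assume that $\ell\nmid N$. Let $\Gamma$ be the principal congruence subgroup of level $N$ of $\SL(\OO)$. For an ideal $\fm$ prime to $N\ell$, let $\Gamma(\fm)$ and $\Gamma^0(\fm)$ be the groups of elements \emph{of $\Gamma$} that are, modulo $\fm$, the identity and lower triangular respectively. We have $\Gamma/\Gamma(\fm)=\SL(\OO/\fm)$.

Let $\theta=\sum_{x\in\OO}q^{x^2}$ and $J(\gamma,z)=\theta(\gamma z)/\theta(z)$. Then (see \cite{shimura})
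\begin{equation}\label{J}
J(\gamma,z)^2=\prod_{i=1}^d(C_iz_i+D_i)\qquad\text{for }\gamma=\sm ABCD\in\Gamma .
\end{equation}
A \emph{modular form of weight $k/2$} on a congruence subgroup of $\Gamma$ is a holomorphic function which is invariant under that subgroup, for the action $f|\gamma=J(\gamma,z)^{-k}f(\gamma z)$. By Koecher's principle a form on $\Gamma(\fm)$ has an expansion $\sum a(\nu)q^\nu$, where $\nu\in(N\fm\fd)^{-1}$ is totally positive or zero.

\begin{definition}
A form $f=\sum a(\nu)q^\nu$ is \emph{integral} if the $a(\nu)$ lie in a number field and are integral at $\lambda$. We write $\bar f$ for its reduction modulo $\lambda$. The \emph{exponents} of $\bar f$ are the $\nu$ with $a(\nu)\not\equiv0\bmod\lambda$.

We fix real numbers $\omega_i\in(1,1+\frac1{4d})$ such that the linear form $\langle\nu\rangle=\sum\omega_i\nu_i$ is injective on $F$. The \emph{leading exponent} of $\bar f\neq0$ is the exponent $\nu$ for which $\langle\nu\rangle$ is smallest, and $\ord f=\ord\bar f$ is that smallest value. If $\bar f=0$ we set $\ord f=\infty$.
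\end{definition}

Orders are non-negative, and leading exponents add under multiplication. In particular the reductions lie in an integral domain, so a matrix of such series has a well-defined rank.

\begin{proposition}\label{sturm}
There is a constant $c_0$, depending only on $F$ and $N$, such that the following holds for every integral form $g$ of weight $k/2>0$ with $\bar g\neq0$.
\begin{itemize}
\item[(1)] If $4\mid k$ and $g$ is modular on $\Gamma(\fm)$, then for every $\gamma\in\Gamma$ the form $g|\gamma$ is integral and has non-zero reduction.
\item[(2)] If $g$ is modular on $\Gamma$, then $\ord g\leq c_0k$.
\item[(3)] In the situation of (1), the mean value of $\ord(g|\gamma)$ over $\gamma\in\SL(\OO/\fm)$ is at most $c_0k$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Since $\ell$ is prime to the level and to $d_F$, the $q$-expansion principle (see \cite{rapoport} and \cite{chai}) says that $g$ is integral if and only if $g|\gamma$ is. Applying this also to the scalar multiples of $g$, we get the second assertion.

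(2) This is a version of Sturm's theorem; for $d=2$ see \cite{bp}. We prove it by counting leading exponents, as in Okounkov's paper \cite{okounkov}. For $x\in\OO$, $x\neq0,\pm1$, we have $\tr x^2\geq d+1$. Choose totally positive $\alpha^{(1)},\dots,\alpha^{(d)}\in\OO$, linearly independent over $\Q$, such that the ratios of the conjugates of each $\alpha^{(i)}$ are less than $1+\frac1{4d}$. Then
\[
g_i=\theta(\alpha^{(i)}z)^4-\theta(2\alpha^{(i)}z)^4
\]
has leading term $8q^{\alpha^{(i)}}$. The $g_i$ have weight 2 on some fixed congruence subgroup $\Gamma'\subset\Gamma$.

Suppose that $t$ is a positive integer with $4\ord g>tk\sum_i\langle\alpha^{(i)}\rangle$. Consider the products
\[
g^{4j}g_1^{e_1}\cdots g_d^{e_d}\,\theta^{4e_0}\qquad(0\leq j\leq t,\quad 0\leq e_1,\dots,e_d\leq tk),
\]
with $e_0$ chosen such that the weight is $2(d+1)tk$. They have distinct leading exponents. Hence they are linearly independent over $\overline\Q$, and so over $\C$. There are more than $t(tk)^d$ of them, while the space of forms of this weight on $\Gamma'$ has dimension $O((tk)^d)$ (see \cite{freitag}). So $t$ is bounded.

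(3) By (1), the product of the $g|\gamma$ is an integral form on $\Gamma$ with non-zero reduction. Apply (2) to it.
\end{proof}

\begin{definition}
A prime ideal $\fp$ is \emph{admissible} if its norm $p$ is a prime number and if it has a totally positive generator $\pi\equiv1\bmod N\ell$. We fix such a generator, with all conjugates $\asymp p^{1/d}$. For a $\fp$-integral $\nu$, let $\chi_\fp(\nu)$ be the quadratic residue symbol of $\nu$ modulo $\fp$.
\end{definition}

From now on $\pi$ denotes such a generator; it exists by Dirichlet's unit theorem. The admissible primes have positive density, and they satisfy $p\equiv1\bmod\ell$.

Let $\fm$ be a product of distinct admissible primes and let $\fp\mid\fm$. We write $u_\fp(i)$ and $w_\fp$ for the elements of $\SL(\OO/\fm)$ that are $\sm1i01$ and $\sm0{-1}10$ modulo $\fp$, and the identity modulo $\fm\fp^{-1}$. The \emph{class at $\fp$} of $\nu\in(N\fm\fd)^{-1}$ is its image $s$ in $\fp^{-1}\OO_\fp/\OO_\fp$. On forms on $\Gamma(\fm)$ the element $u_\fp(i)$ acts as a translation: it multiplies $q^\nu$ by $\psi_\fp(is)$, where $\psi_\fp$ is a non-trivial character of $\fp^{-1}\OO_\fp/\OO_\fp$.

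\section{A building block}

In this section $k$ is odd and $f$ is an integral form of weight $k/2$ on $\Gamma$.

\begin{definition}
Let $\fp=\pi\OO$ be admissible. For a series $\phi=\sum a(\nu)q^\nu$, in which all $\nu$ are $\fp$-integral, set
\begin{align*}
G_\pi\phi&=\sum_{v_\fp(\nu)\geq1}a(\nu)\,q^{\nu/\pi^2},\qquad\qquad
U_\pi\phi=\sum_{v_\fp(\nu)\geq2}a(\nu)\,q^{\nu/\pi^2},\\
W_\pi\phi&=p^{(k-1)/2}\sum_\nu\chi_\fp(\nu)a(\nu)\,q^\nu+p^{k-1}\sum_\nu a(\nu)\,q^{\pi^2\nu},
\end{align*}
and $T_\pi=pU_\pi+W_\pi$. If $m$ is a product of the generators of distinct admissible primes, we write $G_m$ for the product of the corresponding $G_\pi$.
\end{definition}

Operators belonging to different primes commute. Up to a factor $p$, the operator $T_\pi$ is Shimura's Hecke operator of index $\fp^2$.

\begin{proposition}\label{block}
Let $m$ be as above and let $\pi\nmid m$. Then
\begin{itemize}
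\item[(1)] $G_mf$ is a modular form of weight $k/2$ on $\Gamma^0(m)$.
\item[(2)] Let $\phi$ be modular of weight $k/2$ on the group of elements of $\Gamma$ that are diagonal modulo $m$. If $w\in\Gamma(m)$ and $w\equiv\sm0{-1}10\bmod\pi^2$, then $(G_\pi\phi)|w=W_\pi\phi$.
\item[(3)] $T_\pi f$ is a modular form of weight $k/2$ on $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
In (1) and (2) we determine the multipliers by using that $G_m\theta=\theta$.

(1) We have $G_mf=\Nm(m)^{-1}\sum_\beta f(\alpha_\beta z)$, with $\alpha_\beta=\sm1{m\beta}0{m^2}$ and $\beta\in N\OO/Nm\OO$. Let $\gamma=\sm A{mB}CD\in\Gamma^0(m)$. Define a permutation $\beta\mapsto\beta'$ by $A\beta'\equiv B+\beta D\bmod m$. Then $\alpha_\beta\gamma=\gamma_\beta\alpha_{\beta'}$, where $\gamma_\beta\in\Gamma$ has lower row $(m^2C,\,D-mC\beta')$. By \eqref{J} we have $J(\gamma_\beta,\alpha_{\beta'}z)=\epsilon_\beta J(\gamma,z)$, with $\epsilon_\beta=\pm1$. Since $k$ is odd,
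\[
(G_mf)|\gamma=\Nm(m)^{-1}\sum_\beta\epsilon_\beta f(\alpha_{\beta'}z).
\]
The signs do not depend on $f$. Taking $f=\theta$ and comparing constant terms, we see that they are all $1$.

(2) We have $G_\pi\phi=p^{-1}\sum_\beta\phi(\alpha_\beta z)$, now with $\alpha_\beta=\sm1{\pi\beta}0{\pi^2}$ and $\beta\in Nm\OO/Nm\fp$. For $\beta\neq0$ choose $\delta_\beta\in Nm\OO$ with $\beta\delta_\beta\equiv-1\bmod\fp$. Multiplying out, we find
\[
\alpha_\beta w=\gamma_\beta\sm\pi{\delta_\beta}0\pi\quad(\beta\neq0),\qquad\qquad \alpha_0w=\gamma_0\sm{\pi^2}001,
\]
where all $\gamma_\beta$ lie in $\Gamma$ and are diagonal modulo $m$. By \eqref{J} there are signs $\epsilon_\beta$, independent of $\phi$ and $k$, such that
\[
(G_\pi\phi)|w=p^{k/2-1}\sum_{\beta\neq0}\epsilon_\beta\,\phi(z+\delta_\beta/\pi)+\epsilon_0\,p^{k-1}\phi(\pi^2z).
\]
In the first term, the coefficient of $q^\nu$ in $\phi$ gets multiplied by $p^{(k-1)/2}\kappa(\nu)$. Here $\sqrt p\,\kappa$ is the sum, with signs, of the $p-1$ non-trivial additive characters of $\OO/\fp$. Hence $\sum\kappa=0$ and $\sum|\kappa|^2=p-1$.

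Now take $\phi=\theta$. The constant term gives $\kappa(0)+\epsilon_0=1$. As $\sqrt p\,\kappa(0)\in\Z$, we get $\kappa(0)=0$ and $\epsilon_0=1$. The coefficient of $q^{x^2}$ with $x\notin\fp$ gives $\kappa(x^2)=1$. So on the $(p-1)/2$ non-squares $\kappa$ has mean $-1$ and mean square $1$. Therefore $\kappa=\chi_\fp$.

(3) The $u_\fp(i)$ and $w_\fp$ represent $\Gamma^0(\fp)\backslash\Gamma$. By (2), $T_\pi f$ is the trace of $G_\pi f$.
\end{proof}

We will add two primes at a time. The next proposition shows that the terms of $G_mf$ can still be seen afterwards, if we look at another cusp.

\begin{proposition}\label{two}
Let $\fp=\pi\OO$ and $\fp'=\pi'\OO$ be distinct admissible primes not dividing $m$, and let $G=G_{m\pi\pi'}f$. For non-zero classes $s$ at $\fp$ and $s'$ at $\fp'$, let $G^{s,s'}$ be the sum of the terms of $G$ with these classes. Put $g=G^{s,s'}|w_\fp w_{\fp'}$. Then
\begin{itemize}
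\item[(1)] $G^{s,s'}$ and $g$ are integral forms on $\Gamma^0(m)\cap\Gamma(\fp\fp')$. The diagonal subgroup of $\SL(\OO/\fp\fp')$ permutes the $G^{s,s'}$, multiplying $s$ and $s'$ by arbitrary non-zero squares.
\item[(2)] Every exponent of $\bar g$ has the form $\pi^{2i}\pi'^{2i'}\nu/m^2$, where $i,i'\in\{-1,0,1\}$ and $\nu$ is an exponent of $\bar f$ divisible by $m$.
\item[(3)] If $\nu\in m(N\fd)^{-1}$, the coefficient of $q^{\nu/m^2}$ in $g$ is congruent modulo $\lambda$ to the coefficient of $q^\nu$ in $(2W_\pi-T_\pi)(2W_{\pi'}-T_{\pi'})f$.
\end{itemize}
\end{proposition}

\begin{proof}
The terms of class $s$ are picked out by the operator $p^{-1}\sum_i\psi_\fp(-is)u_\fp(i)$. Conjugation by a diagonal matrix multiplies $i$ by a square, and $G$ is invariant under diagonal matrices. This gives (1), except for the integrality of $g$.

For $i\neq0$ the matrix $u_\fp(i)w_\fp$ is a lower triangular matrix times $u_\fp(-1/i)$. Hence
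\begin{equation}\label{g}
g=\frac1{pp'}\;G\,\Big|\Bigl(w_\fp+\sum_{i\neq0}\psi_\fp(-is)\,u_\fp(-1/i)\Bigr)\Bigl(w_{\fp'}+\sum_{i\neq0}\psi_{\fp'}(-is')\,u_{\fp'}(-1/i)\Bigr).
\end{equation}
By (2) of Proposition \ref{block} we have $G|w_\fp=W_\pi G_{\pi'}G_mf$ and $G|w_{\fp'}=W_{\pi'}G_\pi G_mf$. The form $W_\pi G_mf=(G_{m\pi}f)|w_\fp$ is invariant under the matrices that are diagonal modulo $m\pi$. So we can apply the same formula to it, and find $G|w_\fp w_{\fp'}=W_\pi W_{\pi'}G_mf$. Putting this into \eqref{g}, we get the integrality of $g$, and (2).

Since $\sum_{i\neq0}\psi_\fp(-is)=-1$, the terms of $g$ of class zero at both $\fp$ and $\fp'$ add up to
\[
\frac1{pp'}\,G_m(W_\pi-U_\pi)(W_{\pi'}-U_{\pi'})f .
\]
Using $p\equiv p'\equiv1\bmod\ell$ we get (3).
\end{proof}

\section{Determinants and matchings}

Let $\fa$, $\fb$ and $\fe$ be products of admissible primes, with $\fa\fb\fe$ square-free. Any of them may be the unit ideal. We assume that
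\begin{equation}\label{small}
\sum_{\fq\mid\fa\fb}\frac1{\Nm\fq}\leq\frac1{16}.
\end{equation}

\begin{definition}
Let $g$ be an integral form on $\Gamma^0(\fa\fb)\cap\Gamma(\fe)$. Let $x$ run over the systems of \emph{non-zero} classes at the primes dividing $\fa$, and $y$ over those at the primes dividing $\fb$. Let $g_{x,y}$ be the sum of the terms of $\bar g$ with classes $x$ and $y$. We call $(g_{x,y})$ the \emph{matrix of $g$}. For $L>0$, let $\Gr(g,L)$ be the bipartite graph in which $x$ is joined to $y$ if $\ord g_{x,y}\leq L$.
\end{definition}

A \emph{matching} is a set of pairwise disjoint edges. We use the classical theorems of K\H{o}nig and Egerv\'ary on matchings in bipartite graphs; see \cite[Ch.\ 16, 17 and 20]{schrijver}. In this section $o(1)$ refers to $X\to\infty$, and all estimates depend only on $F$, $N$, $\ell$ and the weight.

\begin{proposition}\label{transfer}
Let $g$ be an integral form on $\Gamma^0(\fa\fb)\cap\Gamma(\fe)$, and let $\Nm(\fa\fb\fe)\leq X$ and $0<L\leq X$. Suppose that $\Gr(g,L)$ has a matching of size $\mu\geq1$, and that $\Gr(g,2L)$ has at most $E$ edges. Then there are a diagonal matrix $t\in\SL(\OO/\fe)$ and a number
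\[
L'\leq(\Nm\fe)^3\,(E/\mu)^{1/d}\,X^{o(1)}
\]
such that, for every $\gamma\in\SL(\OO/\fe)$, at least one of the graphs $\Gr(g|\gamma,L')$ and $\Gr(g|\gamma t,L')$ has a matching of size at least $\mu X^{-o(1)}$.
\end{proposition}

The proof rests on two lemmas. The first turns a matching into a non-zero determinant. The terms of a determinant may cancel, so we first single out one of them by reducing the exponents modulo an auxiliary prime. (Separating numbers modulo a prime, and isolating one matching in a determinant, are familiar devices in computer science; see \cite{fks} and \cite{mvv}.)

\begin{lemma}\label{hash}
Under the assumptions of Proposition \ref{transfer} there are an admissible prime $\fc\nmid\fa\fb\fe$ with $\Nm\fc\leq(E/\mu)X^{o(1)}$, and a residue class $\sigma$ modulo $\fc$, with the following property. If $g^\sigma_{x,y}$ is the sum of the terms of $g_{x,y}$ with exponent $\equiv\sigma\bmod\fc$, then the matrix $(g^\sigma_{x,y})$ has rank at least $\mu X^{-o(1)}$.
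\end{lemma}

\begin{proof}
Give each edge $(x,y)$ of $\Gr(g,2L)$ the value $2L-\ord g_{x,y}\in[0,2L]$, and take a matching $M_0$ of maximal total value. This total is at least $\mu L$, so $\#M_0\geq\mu/2$. By Egerv\'ary's theorem there are numbers $\rho(x),\rho'(y)\geq0$ such that
\begin{equation}\label{dual}
\ord g_{x,y}\geq2L-\rho(x)-\rho'(y)
\end{equation}
for all edges, with equality on $M_0$. For the pairs that are not edges, \eqref{dual} holds with strict inequality. We call $(x,y)$ \emph{tight} if equality holds. So there are at most $E$ tight pairs.

We first make the degrees comparable. Given $M_i\subset M_0$, let $H_i$ be the graph of all tight pairs on the vertices of $M_i$, and let $\delta_i\geq1$ be its number of edges divided by $\#M_i$. Note that $\delta_0\leq2E/\mu$ and $\delta_0\leq X$. We get $M_{i+1}$ by removing from $M_i$ the edges that have an end point of degree $>4\delta_i$ in $H_i$. Then $\#M_{i+1}\geq\frac12\#M_i$. Take the first $i$ for which $\delta_{i+1}\geq\delta_ie^{-\sqrt{\log X}}$. Then $i\leq\sqrt{\log X}$ and $\delta:=\delta_i\leq\delta_0$. The graph $H=H_{i+1}$ has at least $\delta\mu X^{-o(1)}$ edges, and all its degrees are at most $4\delta$.

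For an edge $e=(x,y)$ of $H$ let $\nu(e)$ be the leading exponent of $g_{x,y}$. For $e\neq e'$ the difference $\nu(e)-\nu(e')$ is a non-zero element of $(N\fa\fb\fe\fd)^{-1}$ with conjugates $O(X)$. So it is divisible by $O(\log X)$ primes. Each edge meets fewer than $8\delta$ others. Hence, for a given $e$, there are $O(\delta\log X)$ primes modulo which $\nu(e)$ is congruent to the exponent of an adjacent edge. Averaging over the admissible primes not dividing $\fa\fb\fe$, we find a $\fc$ with $\Nm\fc\ll\delta(\log X)^2$ for which at least half of the edges of $H$ have no such congruence. Some residue class $\sigma$ contains the exponents of $r\geq\mu X^{-o(1)}$ of these edges, say $(x_1,y_1),\dots,(x_r,y_r)$. They are pairwise disjoint.

Consider the matrix $(g^\sigma_{x_i,y_j})$. Its entries still satisfy \eqref{dual}, with equality on the diagonal. Off the diagonal the inequality is strict. Indeed, a tight pair $(x_i,y_j)$ with $i\neq j$ is an edge of $H$ adjacent to $(x_i,y_i)$, so its leading term has been removed. Hence the diagonal term of the determinant has smaller order than all the other terms, and the determinant is not zero.
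\end{proof}

The second lemma turns a non-zero determinant back into a matching, at another cusp.

\begin{lemma}\label{back}
Let $\fc\nmid\fa\fb\fe$ be admissible. Let $h$ be an integral form of weight $k/2$ on $\Gamma^0(\fa\fb)\cap\Gamma(\fc\fe)$, with $4\mid k$, whose matrix has rank $r\geq1$. Put $L_1=4c_0k(\Nm\fe)^3$. Then every element of $\SL(\OO/\fe)$ has a lift $\gamma_1\in\SL(\OO/\fc\fe)$ such that $\Gr(h|\gamma_1,L_1)$ has a matching of size $>r/4$.
\end{lemma}

\begin{proof}
Consider the operators
\begin{equation}\label{nabla}
\nabla=\prod_{\fq\mid\fa}\bigl(u_\fq(i_\fq)-u_\fq(j_\fq)\bigr),
\end{equation}
and the similar operators $\nabla'$ for $\fb$. The operator $\nabla$ multiplies $q^\nu$ by a function of the classes of $\nu$ at the primes dividing $\fa$, and this function vanishes if one of those classes is zero. Since $\ell\neq\Nm\fq$, these functions span modulo $\lambda$ the space of all functions with that property. Hence the matrix with entries $h|\nabla\nabla'$ has rank $r$ modulo $\lambda$. Choose a minor
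\[
\Phi=\det\bigl(h|\nabla_i\nabla'_j\bigr)_{1\leq i,j\leq r}\qquad\text{with }\bar\Phi\neq0.
\]
This is an integral form of weight $rk/2$ on $\Gamma(\fa\fb\fc\fe)$.

Write the elements of $\SL(\OO/\fa\fb\fc\fe)$ as $\gamma_1\gamma_2$, with $\gamma_1\in\SL(\OO/\fc\fe)$ and $\gamma_2\in\SL(\OO/\fa\fb)$. Modulo $\fq$, the matrix $u_\fq(i)\gamma_2$ is a lower triangular matrix times some $u_\fq(i')$, unless its upper left entry is zero. For random $\gamma_2$ the exception has probability $1/(\Nm\fq+1)$. We call a row or column of our minor \emph{bad} if the exception occurs for one of the matrices in its operator \eqref{nabla}. By \eqref{small} the expected number of bad rows and columns is at most $r/8$. So for at least half of the $\gamma_2$ there are at most $r/4$ of them.

Prescribing $\gamma_1$ modulo $\fe$ leaves a proportion at least $(\Nm\fe)^{-3}$ of the group. Orders are non-negative, so (3) of Proposition \ref{sturm} gives us a lift $\gamma_1$, and a $\gamma_2$ with at most $r/4$ bad rows and columns, such that
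\begin{equation}\label{upper}
\ord(\Phi|\gamma_1\gamma_2)\leq2c_0rk(\Nm\fe)^3=\tfrac12rL_1 .
\end{equation}

Let $h'=h|\gamma_1$, and let $R$ be the reduction of the matrix $(h'|\nabla_i\nabla'_j\gamma_2)$. Its determinant is the reduction of $\Phi|\gamma_1\gamma_2$. The form $h'$ is invariant under lower triangular matrices modulo $\fa\fb$. So outside the bad rows and columns the entries of $R$ come again from operators of the shape \eqref{nabla}. That part of $R$ therefore equals $B\,(h'_{x,y})\,B'$, with constant matrices $B$ and $B'$.

Suppose that $\Gr(h',L_1)$ has no matching of size $>r/4$. By K\H{o}nig's theorem, all entries of $(h'_{x,y})$ of order $\leq L_1$ lie in at most $r/4$ rows and columns. Hence $R=R_0+R_1$, where $R_0$ has rank at most $r/4+r/4$ and entries of order $\geq0$, and all entries of $R_1$ have order $>L_1$. Expand $\det R$ by linearity in the rows. Every non-zero term contains at least $r/2$ rows of $R_1$, so $\ord\det R>\frac12rL_1$. This contradicts \eqref{upper}.
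\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Multiplying $g$ by $\theta$ multiplies each $(g|\gamma)_{x,y}$ by $\bar\theta$, and so it changes none of the graphs. Hence we may assume that $g$ has weight $k/2$ with $4\mid k$.

Take $\fc=\varpi\OO$ and $\sigma$ as in Lemma \ref{hash}, with $\varpi$ the fixed generator. Put $\fn=N\fa\fb\fe$, and
\[
\alpha_\beta=\sm1\beta0\varpi\quad(\beta\in\fn/\fn\fc),\qquad\alpha_\infty=\sm\varpi001,\qquad t=\alpha_0\alpha_\infty^{-1}.
\]
If $g=\sum b(\nu)q^\nu$, let
\[
h=\sum_{\nu\equiv\sigma\bmod\fc}b(\nu)\,q^{\nu/\varpi}.
\]
This is a linear combination, with $\lambda$-integral coefficients, of the $g(\alpha_\beta z)$ with $\beta\neq\infty$.

For $\gamma_1\in\Gamma$ and $\beta\neq\infty$ we have $\alpha_\beta\gamma_1=\gamma'\alpha_{\beta'}$, with $\gamma'\in\SL(\OO)$ and
\[
\gamma'\equiv\begin{cases}\alpha_0\gamma_1\alpha_0^{-1}&\text{if }\beta'\neq\infty,\\ \alpha_0\gamma_1\alpha_0^{-1}\,t&\text{if }\beta'=\infty,\end{cases}\pmod\fn .
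\]
In particular $\gamma'\in\Gamma$, and $g(\alpha_\beta z)|\gamma_1$ equals $(g|\gamma')(\alpha_{\beta'}z)$ up to a power of $\Nm\fc$. If $\gamma_1\in\Gamma(\fc)$, then $\beta'=\beta$. Hence $h$ is a form on $\Gamma^0(\fa\fb)\cap\Gamma(\fc\fe)$. Its matrix comes from $(g^\sigma_{x,y})$ by permuting rows and columns and dividing the exponents by $\varpi$. So it has rank $r\geq\mu X^{-o(1)}$.

Let $\gamma\in\SL(\OO/\fe)$, and apply Lemma \ref{back} to $\alpha_0^{-1}\gamma\alpha_0$. We get a $\gamma_1$, which is the identity modulo $\fa\fb$, and a matching of size $>r/4$ in $\Gr(h|\gamma_1,L_1)$. Diagonal matrices modulo $\fa\fb$ act trivially on $g$. Hence $h|\gamma_1$ is a $\lambda$-integral combination of the forms
\[
(g|\gamma)\Bigl(\frac{z+\beta}\varpi\Bigr)\qquad\text{and}\qquad(g|\gamma t)(\varpi z).
\]
So each edge of the matching comes from an exponent $\nu$ of the reduction of $g|\gamma$ or of $g|\gamma t$, with $\langle\nu\rangle\ll(\Nm\fc)^{1/d}L_1$. One of the two forms accounts for more than $r/8$ edges. Since multiplication by $\varpi^{\pm1}$ permutes the systems $x$ and the systems $y$, these edges give a matching for that form.
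\end{proof}

\section{Fourier coefficients}

For an integral form $f$ on $\Gamma$, let $\Su(X)$ be the set of non-zero exponents $\nu$ of $\bar f$ with $\tr\nu\leq X^{1/d}$. The number of all totally positive $\nu\in(N\fd)^{-1}$ in this range is $\asymp X$.

\begin{theorem}\label{main}
Let $\ell\nmid N$, let $k$ be odd, and let $f$ be an integral form of weight $k/2$ on $\Gamma$. Suppose that the non-zero exponents of $\bar f$ lie in infinitely many classes of $F^\times/F^{\times2}$. Then for every $\epsilon>0$ and all sufficiently large $X$
\[
\#\Su(X)\geq X^{3/4-\epsilon}.
\]
\end{theorem}

\begin{remark}
The condition on $f$ is necessary: each square class contributes only $O(\sqrt X)$ elements to $\Su(X)$.
\end{remark}

In this section all constants may depend on $f$ and $\epsilon$, and we assume $\epsilon<1/4$. We fix an integer $n$ and put
\begin{equation}\label{par}
P=X^{1/(4n)},\qquad Y=X/P^5,\qquad\text{where }4n\epsilon>6d+9 .
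\end{equation}

Consider the integral forms of weight $k/2$ on $\Gamma$ with coefficients in the field generated by those of $f$. By (2) of Proposition \ref{sturm} their reductions form a finite set. By (3) of Proposition \ref{block} every $T_\pi$ maps this set to itself. Hence there is a set $\PP$ of admissible primes with norm in $(P,2P]$ such that
\[
\#\PP\gg P/\log P,
\]
and such that all $T_\pi$ with $\pi\OO\in\PP$ induce the same map $T$. We call $\nu\in\Su(X)$ \emph{biased} if
\[
\Bigl|\sum_{\fp\in\PP}\chi_\fp(\nu)\Bigr|\geq\tfrac12\#\PP .
\]
Before we can prove the theorem we have to show that biased exponents are rare. For part (2) we use a high moment, as in Linnik's large sieve argument for the least quadratic non-residue.

\begin{lemma}\label{bias}
For large $X$ we have:
\begin{itemize}
\item[(1)] $\Su(Y)$ contains an element that is not biased.
\item[(2)] Only $(\log X)^{O(1)}$ primes $\fq\in\PP$ satisfy $v_\fq(\nu)=1$ for some biased $\nu\in\Su(X)$.
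\end{itemize}
\end{lemma}

\begin{proof}
Take $I$ elements of $\Su(X)$ in distinct square classes. For the $i$-th element $\nu$, let $\xi_i$ be the ray class character modulo $4N^2\nu$ belonging to $F(\sqrt\nu)/F$. Then $\xi_i(\fp)=\chi_\fp(\nu)$ for $\fp\in\PP$, and $\xi_i\xi_j$ is non-principal for $i\neq j$.

(1) By the assumption on $f$ we can take $I$ to be a large constant and the $I$ elements independent of $X$. They lie in $\Su(Y)$ for large $X$. Suppose that they are all biased. Choosing suitable signs, and using Cauchy's inequality and the prime ideal theorem for the characters $\xi_i\xi_j$, we find
\[
\bigl(\tfrac12I\,\#\PP\bigr)^2\leq\#\PP\sum_{P<\Nm\fp\leq2P}\Bigl(\sum_i\pm\xi_i(\fp)\Bigr)^2=\#\PP\,\bigl(I+o(1)\bigr)\frac P{\log P}.
\]
This is false if $I$ is large enough.

(2) Let the $I$ elements represent the square classes of the biased elements of $\Su(X)$. Put $e=12dn$ and $M=(2P)^e$. Then
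\[
I\bigl(\tfrac12\#\PP\bigr)^e\leq\sum_i\Bigl(\sum_{\fp\in\PP}\xi_i(\fp)\Bigr)^e=\sum_{\fp_1,\dots,\fp_e\in\PP}\ \sum_i\xi_i(\fp_1\cdots\fp_e).
\]
For a non-principal character $\xi$ modulo $\ff$, Landau's form of the P\'olya--Vinogradov inequality \cite{landau} implies $\sum_{\Nm\fm\leq M}\xi(\fm)\ll\Nm(\ff)\,M^{1-1/d}$. Hence Cauchy's inequality gives
\[
I^2\bigl(\tfrac14\#\PP\bigr)^e\leq e!\sum_{\Nm\fm\leq M}\Bigl(\sum_i\xi_i(\fm)\Bigr)^2\ll IM+I^2X^2M^{1-1/d}.
\]
The left hand side is $\gg I^2M/(\log X)^e$, and $M^{1/d}\geq X^3$. So $I\ll(\log X)^e$. The parity of $v_\fq(\nu)$ depends only on the square class of $\nu$, and each element of $\Su(X)$ is divisible by $O(1)$ primes of $\PP$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\#\Su(X)<X^{3/4-\epsilon}$ for a sequence of $X$ tending to infinity. From now on $X$ belongs to this sequence.

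Let $0\leq j\leq n$. A \emph{$j$-pair} $(\fa,\fb)$ consists of two coprime ideals, each a product of $j$ distinct primes of $\PP$. Let $S(\fa,\fb)$ be the number of elements of $\Su(X)$ divisible by $\fa\fb$. There are $P^{2j}X^{-o(1)}$ such pairs, and each element of $\Su(X)$ is counted for $O(1)$ of them. Hence
\begin{equation}\label{few}
S(\fa,\fb)\leq X^{3/4-\epsilon+o(1)}P^{-2j}
\end{equation}
for all $j$-pairs, apart from a proportion $o(1)$.

We call a subset of $\Su(Y)$ \emph{separated} for $(\fa,\fb)$ if its elements have valuation exactly 1 at every prime dividing $\fa\fb$, are pairwise incongruent modulo $\fa^2$, and are pairwise incongruent modulo $\fb^2$. We will prove the following statement for $j=0,\dots,n$:
\begin{quote}
$(\ast_j)$\quad For a proportion $\gg1$ of the $j$-pairs there is a separated set of size at least $P^jX^{-o(1)}$, with no biased elements.
\end{quote}
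For $j=n$ this gives $S(\fa,\fb)\geq X^{1/4-o(1)}$, whereas \eqref{few} gives $S(\fa,\fb)\leq X^{1/4-\epsilon+o(1)}$. So $(\ast_n)$ is the contradiction we want.

The statement $(\ast_0)$ is (1) of Lemma \ref{bias}. Assume $(\ast_j)$, with $j<n$. Take a $j$-pair $(\fa,\fb)$ which satisfies \eqref{few} and has a separated set $M$ as in $(\ast_j)$. Let $m$ be the product of the generators of the primes dividing $\fa\fb$.

\medskip
\noindent\emph{Step 1: choice of two new primes.}
Let $\nu\in M$, and let $a_0\neq0$, $a_1$ and $a_2$ be the coefficients of $q^\nu$ in $\bar f$, $T\bar f$ and $T^2\bar f$. If $\fp,\fp'\in\PP$ are distinct and do not divide $\nu$, the coefficient in (3) of Proposition \ref{two} reduces to
\begin{equation}\label{coef}
4\chi_\fp(\nu)\chi_{\fp'}(\nu)\,a_0-2\bigl(\chi_\fp(\nu)+\chi_{\fp'}(\nu)\bigr)a_1+a_2 .
\end{equation}
Since $4a_0\neq0$, this is non-zero for at least one of the four choices of signs. Since $\nu$ is not biased, $\chi_\fp(\nu)$ takes each sign at least $\frac14\#\PP-O(1)$ times. So \eqref{coef} is non-zero for a proportion at least $\frac1{17}$ of the pairs $(\fp,\fp')$. We now average over $\nu$. We find that for a proportion at least $\frac1{40}$ of the pairs, $\fp$ and $\fp'$ are distinct, do not divide $\fa\fb$, and give a non-zero coefficient for at least $\frac1{40}\#M$ elements $\nu\in M$. Fix such a pair.

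\medskip
\noindent\emph{Step 2: moving the matching.}
Let $G$ and $g$ be as in Proposition \ref{two}, for some non-zero classes $s$ and $s'$. Take $L\asymp(Y/P^{4j})^{1/d}$ such that $\langle\nu/m^2\rangle\leq L$ for all $\nu\in\Su(Y)$. By Step 1, and because $M$ is separated, $\Gr(g,L)$ has a matching of size
\[
\mu\geq P^jX^{-o(1)}.
\]
By (2) of Proposition \ref{two}, a non-zero exponent of $\bar g$ of size at most $2L$ comes from an exponent $\nu$ of $\bar f$ with $m\mid\nu$ and $(\tr\nu)^d\ll YP^4$. Such a $\nu$ lies in $\Su(X)$. Hence $\Gr(g,2L)$ has at most $E=9S(\fa,\fb)+1$ edges, and \eqref{few} gives
\[
E/\mu\leq X^{3/4-\epsilon+o(1)}P^{-3j}.
\]
We apply Proposition \ref{transfer} with $\fe=\fp\fp'$, and let $\gamma$ run over $(w_\fp w_{\fp'})^{-1}$ times the diagonal subgroup. This set is stable under $\gamma\mapsto\gamma t$. By (1) of Proposition \ref{two}, $g|\gamma$ runs evenly over the $G^{s_1,s_1'}$ with $s_1/s$ and $s_1'/s'$ non-zero squares. So for at least half of these $(s_1,s_1')$ the graph $\Gr(G^{s_1,s_1'},L')$ has a matching of size at least $P^jX^{-o(1)}$, where
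\[
L'^{\,d}\leq X^{3/4-\epsilon+o(1)}P^{6d-3j}.
\]

\medskip
\noindent\emph{Step 3: the new separated set.}
The pairs $(s_1,s_1')$ just found are the edges of a bipartite graph with at least $(p-1)(p'-1)/8$ edges and with degrees at most $P$. By K\H{o}nig's theorem $\gg P$ of them are pairwise disjoint. For each of these we take the leading exponents of the entries in the matching from Step 2. They have the form $\nu/(m\pi\pi')^2$, where $\nu$ is an exponent of $\bar f$. By \eqref{par} we have
\[
(\tr\nu)^d\ll L'^{\,d}P^{4j+4}\leq X^{3/4-\epsilon+o(1)}P^{j+6d+4}\leq X^{1-\epsilon+o(1)}P^{6d+4}=o(Y).
\]
So these $\nu$ lie in $\Su(Y)$. The classes of the $\nu/(m\pi\pi')^2$ are non-zero at every prime dividing $\fa\fb\fp\fp'$. Their systems of classes at $\fa\fp$ are pairwise different, and so are those at $\fb\fp'$. This means that the $\nu$ form a separated set for $(\fa\fp,\fb\fp')$, of size at least $P^{j+1}X^{-o(1)}$.

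Each $(j+1)$-pair can be written as $(\fa\fp,\fb\fp')$ in $(j+1)^2$ ways, so we reach a proportion $\gg1$ of them. By (2) of Lemma \ref{bias}, only a proportion $o(1)$ of the $(j+1)$-pairs has a separated set with a biased element. This proves $(\ast_{j+1})$.
\end{proof}

\section{Relative class numbers}

In this section $\ell\geq5$ is a prime which does not divide $d_F$. Let $\mathcal K$ be the set of CM extensions $K$ of $F$ with $\ell\nmid h^-(K)$, and let $\Delta_K$ and $\NN(X)$ be as in the introduction.

We have $[F(\zeta_\ell):F]=\ell-1>2$, so no quadratic extension of $F$ contains a primitive $\ell$-th root of unity. Hence $\zeta_F(-1)$ is $\ell$-integral (see \cite{serre}). For such $\ell$, Naito's theorem \cite{naito} says that $\mathcal K$ is infinite if $\ell$ does not divide the numerator of $\zeta_F(-1)$.

\begin{theorem}\label{class}
Let $\ell\geq5$ and $\ell\nmid d_F$. Suppose that $\ell$ does not divide the numerator of $\zeta_F(-1)$, or more generally that $\mathcal K$ is infinite. Then for every $\epsilon>0$ and all sufficiently large $X$
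\begin{itemize}
\item[(1)] $\displaystyle\sum_{K\in\mathcal K,\ \Delta_K\leq X}\Delta_K^{-1/2}\geq X^{1/4-\epsilon}$,
\item[(2)] $\NN(Y)\geq Y^{3/4-\epsilon}$ for some $Y\in[X^{1/3},X]$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\nu\in\OO$ be totally positive, with $-\nu$ a square modulo 4. Put $K=F(\sqrt{-\nu})$, and let $\chi_K$ be its character and $\mathfrak D_K$ its relative discriminant. Then $\nu\OO=\mathfrak D_K\ff_\nu^2$, with $\ff_\nu$ an integral ideal. R.-H.~Su \cite{su} proved that, for $F\neq\Q$, the series
\[
f=\zeta_F(-1)+\sum_\nu L(0,\chi_K)\Bigl(\sum_{\fm\mid\ff_\nu}\mu_F(\fm)\,\chi_K(\fm)\,\sigma_1(\ff_\nu\fm^{-1})\Bigr)q^\nu
\]
is a modular form of weight $3/2$ on the group of all $\sm ABCD\in\SL(F)$ with $A,D\in\OO$, $B\in\fd^{-1}$ and $C\in4\fd$. Here $\mu_F$ is the M\"obius function on ideals, and $\sigma_1(\ff)$ is the sum of the norms of the divisors of $\ff$. In particular $f$ is modular on $\Gamma$, with $N=4d_F$.

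By the class number formula, $L(0,\chi_K)$ is a power of 2 times $h^-(K)/w_K$, where $w_K$ is the number of roots of unity in $K$. Since $\ell\nmid w_K$, the form $f$ is integral, and every non-zero exponent of $\bar f$ belongs to a field $K\in\mathcal K$.

Conversely, let $K=F(\sqrt{-\nu_0})\in\mathcal K$, with $\nu_0$ as above, and put $\ff_0=\ff_{\nu_0}$. The $\nu$ belonging to $K$ are the $\nu_0y^2$ with $0\neq y\in\ff_0^{-1}$, and then $\ff_\nu=y\ff_0$. The field $K$ is not contained in the Hilbert class field of $F$, so every ideal class contains infinitely many primes that split in $K$. Choose $y$ such that $\ff_\nu$ is such a prime, not above $\ell$. The coefficient of $q^\nu$ is then $L(0,\chi_K)\Nm\ff_\nu$, which is prime to $\ell$. Since $\mathcal K$ is infinite, $f$ satisfies the condition of Theorem \ref{main}.

It remains to count the $\nu=\nu_0y^2\in\Su(X)$ belonging to one field $K$. If there is one, then $\Delta_K\leq\Nm\nu\leq X$. The conjugates of $y$ lie in a box of volume $2^d(X/\Nm\nu_0)^{1/2}$. The difference of two distinct elements of $\ff_0^{-1}$ has norm at least $1/\Nm\ff_0$ in absolute value, so a box of smaller volume than that contains at most one of them. As $\Nm\nu_0=\Delta_K(\Nm\ff_0)^2$, the number of $y$ is at most $1+2^d(X/\Delta_K)^{1/2}$. Hence
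\[
\#\Su(X)\ll\sum_{K\in\mathcal K,\ \Delta_K\leq X}(X/\Delta_K)^{1/2},
\]
and Theorem \ref{main} gives (1).

(2) We may assume that $\epsilon<1/20$. The field $F$ has $O(Y)$ quadratic extensions with $\Delta_K\leq Y$. So the fields with $\Delta_K\leq X^{1/3}$ contribute $O(X^{1/6})$ to the sum in (1). We use (1) with $\epsilon/2$ in place of $\epsilon$, and split the remaining range into dyadic intervals. This gives a $Y\in[X^{1/3},X]$ with
\[
\NN(Y)\,Y^{-1/2}\gg X^{1/4-\epsilon/2}/\log X,
\]
and (2) follows.
\end{proof}

\begin{example}
Let $F=\Q(\sqrt5)$. Then $h(F)=1$ and $\zeta_F(-1)=1/30$. Hence for every prime $\ell\geq7$ there are arbitrarily large $Y$ such that at least $Y^{3/4-\epsilon}$ quartic CM fields containing $\sqrt5$ have $\Delta_K\leq Y$ and class number prime to $\ell$.
\end{example}

\begin{remark}
Theorem \ref{main} and part (1) of Theorem \ref{class} hold for all large $X$, but we do not prove the inequality in part (2) for all large $Y$. The reason is that one field of small discriminant accounts for many coefficients of $f$. For all large $Y$, part (1) gives only $\NN(Y)\geq Y^{1/2-\epsilon}$.
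\end{remark}

\end{document}
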